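\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\F}{\mathcal{F}}
\newcommand{\subs}{\subseteq}
\newcommand{\sups}{\supseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Thresholding for mean convex sets: a short proof]{A short proof of the strong convergence\\ of thresholding for mean convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuchs and Laux proved that the time-integrated energies of the thresholding scheme converge if the initial set is a finite intersection of strictly mean convex sets. We give a short proof of their theorem, anisotropic kernels included. The main observation is that the thresholding rule makes the nonlocal mean curvature of the discrete arrival time non-negative, so that one explicit function calibrates all time steps at once. The consistency of the scheme is reduced to a single application of dominated convergence. The proof needs only $C^2$ boundaries and continuous kernels with mild decay.

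\medskip

\noindent\textbf{Mathematical Subject Classification (MSC 2020)}: 53E10 (primary), 35D40, 49Q20, 65M12 (secondary)
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The thresholding scheme of Merriman, Bence and Osher \cite{MBO} moves a set by mean curvature by alternately smoothing its characteristic function and rounding the result. Given a kernel $K$ on $\Rd$, $d\geq2$, and a time step $h>0$, let $K_h\coloneqq h^{-d/2}K(\cdot/\sqrt h)$. The scheme starting from $E_0\subs\Rd$ is defined by
\[
T_hD\coloneqq\{K_h*\chi_D>1/2\},\qquad E^h_k\coloneqq T_h^kE_0,\qquad E_h(t)\coloneqq E^h_{\lfloor t/h\rfloor}.
\]
The heat kernel gives the isotropic flow, and other kernels give anisotropic ones. Esedo\u{g}lu and Otto \cite{EO} recognized thresholding as a minimizing movements scheme for the energy
\[
P_{K,h}(D)\coloneqq\frac1{\sqrt h}\int_D\int_{D^c}K_h(x-y)\,dy\,dx .
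\]
This energy approximates an anisotropic perimeter \cite{EE}, namely
\[
P_\sigma(D)\coloneqq\int_{\partial^*D}\sigma(\nu)\,d\mathcal H^{d-1},\qquad \sigma(p)\coloneqq\frac12\int_{\Rd}|p\cdot z|K(z)\,dz .
\]

Convergence of the scheme in the viscosity sense is due to Evans \cite{Evans} and to Barles and Georgelin \cite{BG}, and for general kernels to Ishii, Pires and Souganidis \cite{IPS}. Laux and Otto \cite{LO1,LO2,LO3} showed that the limit is a solution in the distributional sense and in the senses of Brakke and De~Giorgi, under the hypothesis that
\begin{equation}\label{eq:energies}
\lim_{h\downarrow0}\int_0^TP_{K,h}(E_h(t))\,dt=\int_0^TP_\sigma(E(t))\,dt .
\end{equation}
Fuchs and Laux \cite[Theorems 1.2 and 5.4]{FL} verified this hypothesis for mean convex sets. Our aim is a simpler proof of their result, whose precise form is Theorem~\ref{thm:main} below.

\begin{theorem}[Fuchs--Laux]
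Let $K$ be admissible in the sense of Definition~\ref{def:kernel}, and let $E_0$ be the intersection of finitely many bounded $C^2$ sets with positive anisotropic mean curvature. Then $E_h(t)$ has an $L^1$-limit $E(t)$ for almost every $t>0$, and \eqref{eq:energies} holds for every $T\in(0,\infty]$.
\end{theorem}

The hypotheses are slightly weaker than in \cite{FL}, where the sets are of class $C^{2,\alpha}$ and the kernel is at least H\"older continuous.

For the Almgren--Taylor--Wang scheme, the corresponding theorem was proved earlier by De~Philippis and Laux \cite{DL}; see also \cite{ChN,CeN}. Both \cite{DL} and \cite{FL} show that the discrete arrival times converge uniformly and that the discrete sets are outward minimizing. We keep this outline. From \cite{FL} we also keep the translation argument that propagates a lower bound on the speed, the treatment of intersections, and the use of $E(t-\delta)$ as a competitor for $E_h(t)$. The simplifications concern the following steps, which make up most of the original proof.

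\begin{enumerate}[label=(\alph*),leftmargin=*]
\item \emph{Outward minimality.} In \cite[Sections 2 and 3.2]{FL} this is propagated by induction, using submodularity and several forms of the minimality condition. We read it off from the sign of one function (Proposition~\ref{prop:calibration}). Calibrations of this type were introduced for nonlocal perimeters by Cabr\'e \cite{Cabre} and Pagliari \cite{Pagliari}. Kr\"amer and Laux \cite{KL} recently used the same nonlocal curvature, and the link between its sign and the median, to prove energy convergence for a different, time-continuous scheme. What we add is its application to the discrete arrival time.

\item \emph{The first step.} In \cite[Section 6]{FL} the displacement of the boundary is expanded, with separate a priori bounds for each class of kernels. We only evaluate the convolution at given points, after a parabolic rescaling (Proposition~\ref{prop:consistency}). This treats all kernels together and needs no a priori bound. It does not give the error rate of \cite[Theorem 4.4]{FL}, which the main theorem does not require.

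\item \emph{Bounds on the energy.} The lower bound in \cite{FL} rests on the $\Gamma$-convergence and optimal profile theorems of Alberti and Bellettini \cite{AB1,AB2}. We get both bounds from difference quotients, in the manner of \cite{EO,LO3}.

\item \emph{Uniqueness of the limit.} This is quoted from \cite{IPS} in \cite{FL}. We deduce it from the proposition in (b) by the classical viscosity method \cite{BS,CGG,ES}, applied to the arrival time as in \cite{DL}.
\end{enumerate}
Apart from textbook analysis and basic facts on sets of finite perimeter, the only result used without proof is the Crandall--Ishii lemma. It enters only in (d).

Section~\ref{sec:energy} contains the bounds on the energy, and Section~\ref{sec:contraction} the calibration. The consistency results are stated in Section~\ref{sec:consistency} and combined with the preceding ones in Section~\ref{sec:convergence} to prove the theorem. Their proofs follow in Section~\ref{sec:proofs}.

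\section{Bounds for the approximate perimeter}
\label{sec:energy}

\begin{definition}\label{def:kernel}
A kernel $K\colon\Rd\to[0,\infty)$ is \emph{admissible} if it is continuous and even, has integral $1$, does not vanish identically on any hyperplane through the origin, and satisfies
\begin{equation}\label{eq:decay}
K(z)\leq C(1+|z|)^{-q}\quad\text{for some }C<\infty\text{ and }q>d+1 .
\end{equation}
\end{definition}

\begin{remark}
Both classes of kernels in \cite[Theorem 5.4]{FL} are admissible, with $q=d+2$. The condition on hyperplanes follows from the boundedness of the mobility assumed there.
\end{remark}

From now on $K$ is admissible and all sets are measurable. The operator $T_h$ preserves inclusions, commutes with translations, and satisfies $T_h(\rho D)=\rho\,T_{h/\rho^2}D$ for $\rho>0$.

\begin{lemma}\label{lem:bounds}
Let $D$ be a bounded set of finite perimeter.
\begin{enumerate}[label=(\roman*)]
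\item $P_{K,h}(D)\leq P_\sigma(D)$ for all $h>0$.
\item If $D_h\to D$ in $L^1$ as $h\downarrow0$, then $\liminf_{h\downarrow0}P_{K,h}(D_h)\geq P_\sigma(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\partial_z\coloneqq z\cdot\nabla$ and $\partial^h_zf\coloneqq(f(\cdot+\sqrt hz)-f)/\sqrt h$. By Fubini's theorem,
\[
P_{K,h}(D)=\frac12\int K(z)\,\|\partial_z^h\chi_D\|_{L^1}\,dz,\qquad
P_\sigma(D)=\frac12\int K(z)\,|\partial_z\chi_D|(\Rd)\,dz .
\]
The function $\partial^h_z\chi_D$ is an average of translates of the measure $\partial_z\chi_D$, which gives (i). For $\zeta\in C^1_c(\Rd)$ with $|\zeta|\leq1$ we have
\[
\|\partial^h_z\chi_{D_h}\|_{L^1}\geq\int\zeta\,\partial^h_z\chi_{D_h}\,dx=\int_{D_h}\partial^h_{-z}\zeta\,dx\longrightarrow-\int_D\partial_z\zeta\,dx .
\]
The supremum of the right-hand side over $\zeta$ is $|\partial_z\chi_D|(\Rd)$, so Fatou's lemma in $z$ gives (ii).
\end{proof}

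\section{Contracting sets}
\label{sec:contraction}

In this section $h$ is fixed, $E_0$ is bounded, and the first step moves inwards with speed at least $w>0$:
\begin{equation}\label{eq:speed}
E_1^h+s\subs E_0\quad\text{for all }s\in\Rd\text{ with }|s|\leq wh .
\end{equation}

\subsection{The arrival time}
The discrete arrival time is $u_h\coloneqq h\sum_{k\geq0}\chi_{E^h_k}$. The next lemma and the idea of its proof are from \cite[Theorems 3.1 and 5.3]{FL}.

\begin{lemma}\label{lem:lipschitz}
The sets $E^h_k$ decrease in $k$, we have $E_h(t)=\{u_h>t\}$ for $t\geq0$, and
\begin{equation}\label{eq:lipschitz}
u_h(x)\leq u_h(y)+\frac{|x-y|}w+h\quad\text{for all }x,y\in\Rd .
\end{equation}
In particular, $u_h$ vanishes outside $E_0$ and is bounded.
\end{lemma}

\begin{proof}
Applying $T_h^k$ to \eqref{eq:speed} gives $E^h_{k+1}+s\subs E^h_k$ for $|s|\leq wh$. The case $s=0$ yields the first two claims. Summing over $k$ yields $u_h(x)\leq u_h(x+s)+h$. Now go from $x$ to $y$ in $\lceil|x-y|/(wh)\rceil$ such steps.
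\end{proof}

\subsection{A calibration for all time steps}

\begin{prop}\label{prop:calibration}
If $t\geq0$ and $E_h(t)\subs D\subs E_0$, then $P_{K,h}(E_h(t))\leq P_{K,h}(D)$.
\end{prop}

\begin{proof}
Consider the nonlocal mean curvature of the arrival time,
\[
H_h(x)\coloneqq\frac1{\sqrt h}\int_{\Rd}K_h(x-y)\sgn\big(u_h(x)-u_h(y)\big)\,dy ,
\]
where $\sgn0=0$. If $x\in E^h_k\setminus E^h_{k+1}$, the sign equals $1$ for $y\notin E^h_k$ and is at least $-1$ otherwise. Hence
\[
\sqrt h\,H_h(x)\geq1-2(K_h*\chi_{E^h_k})(x)\geq0 ,
\]
the last inequality being the statement $x\notin E^h_{k+1}$. Thus $H_h\geq0$ on $E_0$.

When $H_h$ is integrated over a bounded set $D$, the contribution of $D\times D$ cancels by antisymmetry. Therefore
\[
\int_DH_h\,dx=\frac1{\sqrt h}\int_D\int_{D^c}K_h(x-y)\sgn\big(u_h(x)-u_h(y)\big)\,dy\,dx\leq P_{K,h}(D),
\]
with equality for $D=\{u_h>t\}$. For $E_h(t)\subs D\subs E_0$ we conclude that
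\[
P_{K,h}(E_h(t))=\int_{E_h(t)}H_h\,dx\leq\int_DH_h\,dx\leq P_{K,h}(D).\qedhere
\]
\end{proof}

\section{Consistency and the first step}
\label{sec:consistency}

This section describes the action of $T_h$ on regular sets. The proofs are postponed to Section~\ref{sec:proofs}.

Let $A$ be a bounded open set of class $C^2$, with outer normal $\nu$, principal curvatures $\kappa_i$ (positive for balls) and principal directions $\tau_i$. As in \cite{FL}, it is called \emph{strictly mean convex} if
\[
H_\sigma\coloneqq\sum_{i=1}^{d-1}\kappa_i\,\tau_i\cdot\nabla^2\sigma(\nu)\tau_i>0\quad\text{on }\partial A .
\]
A \emph{defining function} of $A$ is a function $\varphi\in C^2(\Rd)$ with $A=\{\varphi>0\}$ and $\nabla\varphi\neq0$ on $\partial A$. A smooth truncation of the signed distance provides one that is $1$-Lipschitz.

For $p\neq0$ and a symmetric matrix $M$, define the mobility $\mu(p)\in(0,\infty)$ and the level set operator $\F$ by
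\[
\frac1{\mu(p)}\coloneqq2\int_{p^\perp}K(X)\,dX,\qquad
\F(p,M)\coloneqq-\mu(p)\int_{p^\perp}(X\cdot MX)\,K(X)\,dX .
\]
Note that $\F$ is $0$-homogeneous in $p$, and linear and non-increasing in $M$. We abbreviate $\F[\varphi]\coloneqq\F(\nabla\varphi,\nabla^2\varphi)$. The following lemma restates a formula of \cite{EE}.

\begin{lemma}\label{lem:curvature}
The operator $\F$ is continuous, and $\sigma\in C^2(\Rd\setminus\{0\})$. If $\varphi$ is a defining function of $A$, then $\F[\varphi]=|\nabla\varphi|\,\mu(\nu)H_\sigma$ on $\partial A$. In particular, balls are strictly mean convex.
\end{lemma}

The next statement says that one step of the scheme advances the level sets of $\varphi$ by about $h\F[\varphi]$ in the value of $\varphi$.

\begin{prop}\label{prop:consistency}
Let $\varphi\in C^2(\Rd)$, $\nabla\varphi(x_0)\neq0$ and $a\in\R$. Let $x_h\to x_0$ along a sequence $h\downarrow0$, and set $D_h\coloneqq\{\varphi>\varphi(x_h)-ah\}$.
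\begin{enumerate}[label=(\roman*)]
\item If $x_h\in T_hD_h$ along the sequence, then $\F[\varphi](x_0)\leq a$.
\item If $x_h\notin T_hD_h$ along the sequence, then $\F[\varphi](x_0)\geq a$.
\end{enumerate}
\end{prop}

\begin{corollary}\label{cor:step}
Let $A$ be strictly mean convex with defining function $\varphi$. Then there are $0<a<b$ and $h_0>0$ such that
\[
\{\varphi>bh\}\subs T_hA\subs\{\varphi>ah\}\quad\text{for all }h<h_0 .
\]
\end{corollary}

\section{Convergence of the scheme}
\label{sec:convergence}

Let $E_0=A_1\cap\dots\cap A_m$, where the $A_l$ are bounded, strictly mean convex and of class $C^2$. Then $E_0$ has finite perimeter. Null sets affect neither $T_h$ nor the energies, so we may take the $A_l$ to be open.

\begin{prop}\label{prop:compact}
There is $w>0$ such that \eqref{eq:speed} holds for all small $h$. Every sequence $h\downarrow0$ has a subsequence along which $u_h$ converges uniformly to a Lipschitz function $u\geq0$ that vanishes outside $E_0$.
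\end{prop}

\begin{proof}
Let $\varphi_l$ be a $1$-Lipschitz defining function of $A_l$. By Corollary~\ref{cor:step} there is $w>0$ with $E^h_1\subs T_hA_l\subs\{\varphi_l>wh\}$ for all $l$ and all small $h$. This implies \eqref{eq:speed}. The functions $\tilde u_h(x)\coloneqq\inf_y(u_h(y)+|x-y|/w)$ are $(1/w)$-Lipschitz, and $0\leq\tilde u_h\leq u_h\leq\tilde u_h+h$ by \eqref{eq:lipschitz}. It remains to apply the Arzel\`a--Ascoli theorem to $\tilde u_h$.
\end{proof}

To see that the limit does not depend on the subsequence, we use the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL}. We state it with test functions in place of closed semijets. Since $f$ and $g$ are bounded, local extrema can be made global by changing the test functions away from the contact points.

\begin{lemma}[Crandall--Ishii]\label{lem:CI}
Let $f,g$ be bounded and continuous on $\Rd$, and let $\psi\in C^2(\Rd)$. Suppose that $f(x)-g(y)-\psi(x-y)$ is maximal at $(\hat x,\hat y)$, and set $p\coloneqq\nabla\psi(\hat x-\hat y)$. Then there are symmetric matrices $M\leq N$, points $x_j\to\hat x$ and $y_j\to\hat y$, and functions $\varphi_j,\tilde\varphi_j\in C^2(\Rd)$ such that $f-\varphi_j$ is maximal at $x_j$, $g-\tilde\varphi_j$ is minimal at $y_j$, and
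\[
(\nabla\varphi_j,\nabla^2\varphi_j)(x_j)\to(p,M),\qquad(\nabla\tilde\varphi_j,\nabla^2\tilde\varphi_j)(y_j)\to(p,N).
\]
\end{lemma}

\begin{prop}\label{prop:unique}
The whole family $u_h$ converges uniformly as $h\downarrow0$.
\end{prop}

\begin{proof}
Let $u$ be a limit as in Proposition~\ref{prop:compact}.

\emph{Step 1: There is $\Lambda>0$, depending only on $K$, such that}
\begin{equation}\label{eq:ball}
u(x)\geq\inf_{B_\rho(x)}u+\frac{\rho^2}\Lambda\quad\text{whenever }B_\rho(x)\subs E_0 .
\end{equation}
Apply Corollary~\ref{cor:step} to $\varphi=1-|\cdot|^2$ and set $\Lambda\coloneqq\max\{b,1/h_0\}$. Then $\{\varphi>\Lambda h\}\subs T_hB_1(0)$ for all $h>0$, the left-hand side being empty for $h\geq h_0$. By scaling, one step reduces the squared radius of any ball by at most $\Lambda h$. So if $B_\rho(x)\subs E^h_k$, then $x\in E^h_{k+j}$ as long as $j\Lambda h<\rho^2$. This gives $u_h(x)\geq\inf_{B_\rho(x)}u_h+\rho^2/\Lambda-h$, and \eqref{eq:ball} follows.

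\emph{Step 2: Let $x_0\in E_0$ and $\varphi\in C^2(\Rd)$ with $\nabla\varphi(x_0)\neq0$. If $u-\varphi$ is maximal at $x_0$, then $\F[\varphi](x_0)\leq1$. If it is minimal at $x_0$, then $\F[\varphi](x_0)\geq1$.}

In the first case, add $|\cdot-x_0|^4$ to $\varphi$. Fix $\eta>0$ and choose $x_h$ with $u_h-\varphi<(u_h-\varphi)(x_h)+\eta h$ on $\Rd$. Uniform convergence gives $x_h\to x_0$. Since $u(x_0)>0$ by \eqref{eq:ball}, for small $h$ we have $x_h\in E^h_k\setminus E^h_{k+1}$ with some $k\geq1$. Then $x_h\in T_hE^h_{k-1}$ and
\[
E^h_{k-1}=\{u_h\geq u_h(x_h)-h\}\subs\{\varphi>\varphi(x_h)-(1+\eta)h\},
\]
so Proposition~\ref{prop:consistency}(i) yields $\F[\varphi](x_0)\leq1+\eta$.

In the second case, subtract $|\cdot-x_0|^4$ from $\varphi$ and choose $x_h$ with $u_h-\varphi>(u_h-\varphi)(x_h)-\eta h$. With $k$ as before, $x_h\notin T_hE^h_k$ and
\[
E^h_k=\{u_h>u_h(x_h)-h\}\sups\{\varphi>\varphi(x_h)-(1-\eta)h\},
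\]
so Proposition~\ref{prop:consistency}(ii) yields $\F[\varphi](x_0)\geq1-\eta$. Now let $\eta\downarrow0$.

\emph{Step 3: Comparison.} Let $v$ be another limit. By symmetry it suffices to show that $\theta u\leq v$ for every $\theta\in(0,1)$. Suppose instead that $c\coloneqq\max(\theta u-v)>0$. For $\lambda>0$, the function
\[
\theta u(x)-v(y)-\lambda|x-y|^4
\]
attains its maximum, which is at least $c$, at some point $(\hat x,\hat y)$. We have $u(\hat x)\geq c$ and $\lambda|\hat x-\hat y|^4\leq\max u$. As $u$ is Lipschitz, we can fix $\lambda$ so large that $u(\hat y)>0$. Then $\hat x,\hat y\in E_0$.

If $\hat x=\hat y$, then $v\geq v(\hat y)-\lambda|\cdot-\hat y|^4$, which contradicts \eqref{eq:ball} for $v$ and small $\rho$. Hence Lemma~\ref{lem:CI} applies to $f=\theta u$ and $g=v$ with $p\neq0$. Step~2 and the continuity of $\F$ give
\[
1\leq\F(p,N)\leq\F(p,M)\leq\theta ,
\]
a contradiction.
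\end{proof}

We are ready for the precise form of the main result.

\begin{theorem}\label{thm:main}
Let $K$ be admissible, and let $E_0$ be the intersection of finitely many bounded, strictly mean convex sets of class $C^2$. Set $u\coloneqq\lim_{h\downarrow0}u_h$ and $E(t)\coloneqq\{u>t\}\subs E_0$. Then $E_h(t)\to E(t)$ in $L^1$ for all but countably many $t>0$, and
\[
\lim_{h\downarrow0}\int_0^\infty\big|P_{K,h}(E_h(t))-P_\sigma(E(t))\big|\,dt=0 .
\]
In particular, \eqref{eq:energies} holds for every $T\in(0,\infty]$.
\end{theorem}

\begin{proof}
Write $\delta_h\coloneqq\sup|u_h-u|$, $e_h(t)\coloneqq P_{K,h}(E_h(t))$ and $e(t)\coloneqq P_\sigma(E(t))$. By the coarea formula, $E(t)$ has finite perimeter for almost every $t>0$, and $e\in L^1(0,\infty)$.

The set $E_h(t)\triangle E(t)$ lies in $E_0\cap\{|u-t|\leq\delta_h\}$. Thus $E_h(t)\to E(t)$ whenever $|\{u=t\}|=0$, which fails for at most countably many $t$. Lemma~\ref{lem:bounds}(ii) gives $\liminf e_h\geq e$ almost everywhere, so $\int_0^\infty(e-e_h)_+\,dt\to0$ by dominated convergence.

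For $t>\delta_h$ we have $E_h(t)\subs E(t-\delta_h)\subs E_0$. Proposition~\ref{prop:calibration} and Lemma~\ref{lem:bounds}(i) therefore give $e_h(t)\leq e(t-\delta_h)$ for almost every such $t$. With the competitor $E_0$, they give $e_h(t)\leq P_\sigma(E_0)$ for $t\leq\delta_h$. Hence $\int_0^\infty(e_h-e)\,dt\leq\delta_hP_\sigma(E_0)$, and
\[
\int_0^\infty|e_h-e|\,dt\leq\delta_hP_\sigma(E_0)+2\int_0^\infty(e-e_h)_+\,dt\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{remark}
This proof applies along any subsequence from Proposition~\ref{prop:compact}. Since the conditional results of \cite{LO1,LO2,LO3} concern subsequences, verifying their hypothesis requires neither Proposition~\ref{prop:unique} nor any viscosity theory.
\end{remark}

\section{Proofs of the results of Section~\ref{sec:consistency}}
\label{sec:proofs}

If $n$ is a unit vector and $X\in n^\perp$, then \eqref{eq:decay} gives $K(X+sn)\leq C(1+|X|)^{-q}$ for all $s\in\R$. Moreover, $(1+|X|)^{2-q}$ is integrable over $n^\perp$ because $q>d+1$. A multiple of this function is the majorant whenever we pass to the limit in an integral over $n^\perp$.

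\begin{proof}[Proof of Lemma~\ref{lem:curvature}]
If $p_j\to p\neq0$, then $p_j^\perp=R_j(p^\perp)$ for rotations $R_j\to\mathrm{Id}$. So $\mu$ and $\F$ are continuous by dominated convergence.

As $K$ is even, $\nabla\sigma(p)=\int_{\{p\cdot z>0\}}zK(z)\,dz$. For a unit vector $n$ and $\tau\perp n$ it follows that
\[
\frac{\nabla\sigma(n+t\tau)-\nabla\sigma(n)}t=\int_{n^\perp}\frac1t\int_{-t\tau\cdot X}^0(X+sn)K(X+sn)\,ds\,dX ,
\]
which tends to $\int_{n^\perp}(\tau\cdot X)XK(X)\,dX$ as $t\to0$. Since $\nabla\sigma$ is $0$-homogeneous, we obtain
\[
\nabla^2\sigma(n)=\int_{n^\perp}X\otimes X\,K(X)\,dX ,
\]
and this is again continuous in $n$. The formula for $\F[\varphi]$ now follows from the identity $\sum_i\kappa_i(\tau_i\cdot X)^2=-X\cdot\nabla^2\varphi\,X/|\nabla\varphi|$ for $X\in\nu^\perp$. The claim on balls follows from $\F(p,-\mathrm{Id})>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:consistency}]
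Write $\eps\coloneqq\sqrt h$, $p_h\coloneqq\nabla\varphi(x_h)$, $p\coloneqq\nabla\varphi(x_0)$ and $n\coloneqq p/|p|$. Both assertions follow once we show that
\begin{equation}\label{eq:limit}
\frac{(K_h*\chi_{D_h})(x_h)-1/2}\eps\longrightarrow\frac{a-\F[\varphi](x_0)}{2\mu(p)|p|}.
\end{equation}
The integral of $K$ over $\{p_h\cdot z>0\}$ is $1/2$. So the left-hand side equals
\[
\frac1\eps\int_{\Rd}K(z)g_h(z)\,dz,\qquad\text{where }g_h(z)\coloneqq\chi_{D_h}(x_h+\eps z)-\chi_{\{p_h\cdot z>0\}} .
\]
Let $C_0$ bound the operator norm of $\frac12\nabla^2\varphi$ on $B_2(x_0)$, and fix $r\in(0,1)$ with $C_0r\leq|p|/4$. The region $\eps|z|>r$ contributes at most $r^{-1}\int_{\{|z|>r/\eps\}}|z|K(z)\,dz$, which tends to $0$ by \eqref{eq:decay}.

In the region $\eps|z|\leq r$, choose rotations $R_h\to\mathrm{Id}$ with $R_hn=p_h/|p_h|$ and substitute
\[
z=R_h(X+\eps sn),\qquad X\in n^\perp,\ s\in\R,\qquad \eps^{-1}dz=ds\,dX .
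\]
By Taylor's formula, for some $\xi$ between $x_h$ and $x_h+\eps z$,
\[
g_h(z)=\chi_{\{|p_h|s+a+\frac12z\cdot\nabla^2\varphi(\xi)z>0\}}-\chi_{\{s>0\}} .
\]
For fixed $(X,s)$ we have $z\to X$ and $\xi\to x_0$. With $Q(X)\coloneqq a+\frac12X\cdot\nabla^2\varphi(x_0)X$, the integrand thus converges almost everywhere to
\[
K(X)\big(\chi_{\{|p|s+Q(X)>0\}}-\chi_{\{s>0\}}\big).
\]
To dominate it, let $h$ be so small that $|x_h-x_0|<1$ and $|p_h|\geq|p|/2$. Wherever $g_h(z)\neq0$ and $\eps|z|\leq r$, we have $\eps^2|s|\leq r$ and hence
\[
\frac{|p|}2|s|\leq|a|+C_0\big(|X|^2+\eps^2s^2\big)\leq|a|+C_0|X|^2+\frac{|p|}4|s| .
\]
So the integrand vanishes unless $|s|\leq C_1(1+|X|^2)$, with $C_1$ independent of $h$, and its modulus is at most $C(1+|X|)^{-q}$. By dominated convergence the integral tends to $|p|^{-1}\int_{n^\perp}Q(X)K(X)\,dX$, which is the right-hand side of \eqref{eq:limit}.
\end{proof}

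\begin{proof}[Proof of Corollary~\ref{cor:step}]
By Lemma~\ref{lem:curvature} and compactness, we can choose $a$ and $b$ with $0<a<\F[\varphi]<b$ on $\partial A$. Outside any fixed neighborhood of $\partial A$, the functions $K_h*\chi_A$ converge uniformly to $\chi_A$. There, for small $h$, the three sets in the statement all coincide with $A$. So if one of the inclusions fails at points $x_h$ along a sequence $h\downarrow0$, we may assume that $x_h\to x_0\in\partial A$.

If $x_h\in T_hA$ and $\varphi(x_h)\leq ah$, then $A\subs\{\varphi>\varphi(x_h)-ah\}$, and Proposition~\ref{prop:consistency}(i) gives $\F[\varphi](x_0)\leq a$. If $x_h\notin T_hA$ and $\varphi(x_h)>bh$, then $A\sups\{\varphi>\varphi(x_h)-bh\}$, and Proposition~\ref{prop:consistency}(ii) gives $\F[\varphi](x_0)\geq b$. Both contradict the choice of $a$ and $b$.
\end{proof}

\end{document}
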